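\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\topdeg}{topdeg}
\DeclareMathOperator{\coker}{coker}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
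\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\MM}{\mathbb M}
\newcommand{\WW}{\mathbb W}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}

\begin{document}

\title[Sylvester forms and blowup algebras]{Sylvester forms and the equations defining blowup algebras of zero-dimensional ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification}. Primary 13A30; Secondary 13C40, 13D02, 13D45.}

\begin{abstract}
Let $I$ be a zero-dimensional ideal of $k[x_1,\dots,x_d]$ generated by forms of one degree, and let $e_1\ge e_2\ge\cdots$ be the column degrees of its presentation matrix. Assume that the characteristic of $k$ is zero or at least $d$. We prove that, in every bi-degree $(j,t)$ with $j\ge\sum_{i<d}(e_i-1)$ and $t\ge d$, the Rees algebra of $I$ is defined by the equations of the symmetric algebra together with explicit $d\times d$ determinants, the Sylvester forms. Nothing is assumed about the higher syzygies of $I$. If $I$ is linearly presented, it follows that the Rees algebra has the expected equations in all degrees $t\ge d$, that the maximal minors of the Jacobian dual generate the truncation in degree $d$ of the ideal of the variety parametrized by $I$, and that these minors have a linear resolution. This settles a problem of Chardin and Nemati. We show that the statement is false in characteristic two. We also treat ideals with several linear steps in their resolution, and ideals of dimension one.
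\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Morey and Ulrich \cite{MU} proved that the Rees algebra of a linearly presented perfect ideal of height two, subject to a condition on local numbers of generators, is defined by the equations of the symmetric algebra and the maximal minors of one matrix of linear forms, the Jacobian dual. Kustin, Polini, and Ulrich \cite{KPU-ann,KPU-BA} solved the corresponding problem for Gorenstein ideals of height three. In their case the minors miss the generic height by one. They show in \cite{KPU-ann} that the ideal of minors still has a linear resolution, and they determine its unmixed part. Both solutions begin with a structure theorem for the ideal that is blown up. We study ideals of the largest possible height. No structure theorem is available for these, and the height of the minors can be arbitrarily far from the generic value.

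Let $R=k[x_1,\dots,x_d]$, with maximal homogeneous ideal $\m$, and let $I$ be an $\m$-primary ideal minimally generated by forms $g_1,\dots,g_n$ of degree $\delta$. In this introduction $k$ has characteristic zero, unless we say otherwise. The forms $g_i$ define a morphism $\mathbb P^{d-1}\to\mathbb P^{n-1}$ with image $X$, and the Rees algebra of $I$ is the coordinate ring of the graph. The implicitization problem asks for the ideal $\cJ\subset R[T_1,\dots,T_n]$ of the graph and the ideal $I(X)\subset k[T_1,\dots,T_n]$ of the image.

A presentation matrix $\varphi$ of $I$ supplies two kinds of equations. The entries of $[T_1,\dots,T_n]\varphi$ generate the ideal $\cL$ that defines the symmetric algebra. If $d$ of these entries are written as combinations of $x_1^{a_1},\dots,x_d^{a_d}$, then the determinant of the coefficients also lies in $\cJ$. Such a determinant is called a Sylvester form, and it has degree $d$ in the $T_i$. Let $e_1\ge e_2\ge\cdots$ be the column degrees of $\varphi$. Our main theorem states that {\it these two kinds of equations account for all of $\cJ$ in each bi-degree $(j,t)$ with}
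\[
j\ge (e_1-1)+\dots+(e_{d-1}-1)\qquad\text{\it and}\qquad t\ge d.
\]
Here $j$ is the degree in the $x_i$ and $t$ is the degree in the $T_i$. The theorem applies to every base point free linear system on projective space, and neither inequality can be relaxed.

The conclusion is strongest when $\varphi$ has linear entries. The first inequality then reads $j\ge0$, and the Sylvester forms are the maximal minors of the Jacobian dual $B$, which is the matrix of linear forms in the $T_i$ with $[T_1,\dots,T_n]\varphi=[x_1,\dots,x_d]B$. So $\cJ$ agrees with the ideal $(\cL,I_d(B))$ of expected equations \cite{Va} in all degrees $t\ge d$, and
\[
I_d(B)=I(X)\cap(T_1,\dots,T_n)^d .
\]
We deduce that $I_d(B)$ has a linear resolution, whose Betti numbers depend only on $d$, $n$, and $\delta$. We do not list the equations of degree less than $d$, but they are recovered from the formula
\[
\cJ=(\cL,I_d(B)):(T_1,\dots,T_n)^{d-2}.
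\]
All of this holds in characteristic at least $d$ as well. It fails for eight cubics in three variables in characteristic two.

If the resolution of $I$ is linear for $s$ steps, then the threshold $d$ drops to $d/s$. The minors are then joined by exterior products of higher linear syzygies, among them Pfaffians. Finally, for ideals of dimension one we bound the generator degrees of $\cJ/\cL$ and the regularity of $I^t$, for $t\ge d-1$. In particular, $I^t$ has a linear resolution in this range whenever $I$ is linearly presented and $\dim R/I=1$.

\medskip

We describe the earlier work. Sylvester forms were developed for complete intersections by Jouanolou \cite{J}. When $d=2$ the symmetric algebra is a complete intersection and our main theorem is part of that theory; see \cite{Bu,CHW,HoSV,KPU-bi} for its use on plane curves. The case $n=d+1$ is studied in \cite{BCS} by means of approximation complexes. For linearly presented $\m$-primary ideals, Eisenbud, Huneke, and Ulrich \cite[Sects.~9 and 10]{EHU} proved that $\m$ annihilates $\cJ/\cL$, and that $I(X)$ is the annihilator of $\coker B$, provided the resolution is linear for $\lceil d/2\rceil$ steps. With a single linear step, Chardin and Nemati \cite{CN} proved that $I_d(B)$ defines $X$ as a scheme. They raised the problem of showing that $I_d(B)$ coincides with $I(X)$ in degree $d$ and has a linear resolution. Raicu, Sam, Weyman, and Yang \cite{RSWY} proved that the variety of powers of binary forms has an ideal with a $d$-linear resolution; the ideals that parametrize those varieties are in general not linearly presented.

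The closest work is that of Yang \cite{Y1,Y2}. He proved the conjecture of Eisenbud and Ulrich that $I^t=\m^{t\delta}$ for $t\ge d-1$ when $I$ is linearly presented, as well as its extension to $s$ linear steps. In other words, the map $\Sym_t(I)\to\m^{t\delta}$ is surjective. This bounds the regularity of $X$ and counts its equations of degree $d$, but it does not say what they are. The present paper determines the kernel of the same map.

The proof has two stages. We work with the Koszul complex on the generators of $\cL$, which usually has higher homology of full support. The derivation $\sum g_i\,\partial/\partial T_i$ maps its strand of degree $t$ to its strand of degree $t-1$, and this cancels the homology away from $\m$ in all positions below $t$. This comparison is a module version of an exact sequence of complexes of vector bundles used by Yang \cite{Y1,Y2}. It reduces the theorem to a sharp bound on the torsion of $\Sym_q(I)$ for $q<d$, where too little homology is cancelled. The new ingredient deals with these small powers. The two-term complex $\Sym_q(I)\to\Sym_{q-1}(I)$ given by the downgrading map of Herzog, Simis, and Vasconcelos \cite{HeSV} is a differential graded module over $I\to R$. Consequently its homology survives repeated tensor products with the complex $R^n\to R$, and each factor provides one more step of exactness away from $\m$.

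The main results are Theorems~\ref{main}, \ref{linear}, and \ref{steps}, which are stated in Section~\ref{results}. Section~\ref{prelim} collects notation and two facts about local cohomology. The two stages of the argument occupy Sections~\ref{complexes} and \ref{map}, and Theorem~\ref{main} is proved at the end of Section~\ref{map}. The other two theorems are proved in Section~\ref{minors}. Section~\ref{examples} shows that the hypotheses are needed. The application to ideals of dimension one is in Section~\ref{dimone}.

\section{Main results.}\label{results}

\begin{data}\label{data}
Let $k$ be a field, $R=k[x_1,\dots,x_d]$ with $d\ge2$, and $\m=(x_1,\dots,x_d)$. Let $g_1,\dots,g_n$ be forms of degree $\delta\ge1$ that generate a non-zero ideal $I$. Let $\varphi$ be an $n\times r$ matrix such that $[g_1,\dots,g_n]\varphi=0$ and the column space of $\varphi$ contains the Koszul relations on $g_1,\dots,g_n$. Assume that column $i$ of $\varphi$ consists of forms of degree $e_i$, with $e_1\ge\dots\ge e_r\ge1$. Put $e_i=1$ for $i>r$ and
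\[
\sigma_q=\sum_{i=1}^q(e_i-1).
\]
Let $T=k[T_1,\dots,T_n]$, $\n=(T_1,\dots,T_n)$, and $S=R\otimes_kT$, with $\deg x_i=(1,0)$ and $\deg T_i=(0,1)$. Write
\[
[\ell_1,\dots,\ell_r]=[T_1,\dots,T_n]\varphi\qquad\text{and}\qquad\cL=(\ell_1,\dots,\ell_r).
\]
Let $\cJ$ be the kernel of the map from $S$ onto the Rees algebra $\bigoplus_tI^t$ that sends $T_i$ to $g_i\in I^1$, and let $I(X)=\cJ\cap T$.
\end{data}

The case of interest is the one where the $g_i$ are minimal generators and $\varphi$ is a minimal presentation matrix. The extra generality is used in Section~\ref{dimone}. For linear $\varphi$, the requirement on the Koszul relations is Vermeire's condition $K_\delta$ \cite{Ve}.

\begin{hypotheses}\label{hyp}
Adopt Data~\ref{data} and suppose that
\begin{enumerate}[\rm(a)]
\item $I$ is $\m$-primary, and
\item the characteristic of $k$ is zero or at least $d$.
\end{enumerate}
\end{hypotheses}

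\begin{definition}\label{syl}
Let $\mathbf i=(i_1<\dots<i_d)$ be column indices of $\varphi$, and let $a=(a_1,\dots,a_d)$ be positive integers whose sum $|a|$ satisfies
\begin{equation}\label{admissible}
|a|-d<e_{i_d}.
\end{equation}
The ideal $(x_1^{a_1},\dots,x_d^{a_d})$ contains $\m^{|a|-d+1}$. We may therefore fix a bi-homogeneous $d\times d$ matrix $B_{\mathbf i,a}$ over $S$ with
\[
[\ell_{i_1},\dots,\ell_{i_d}]=[x_1^{a_1},\dots,x_d^{a_d}]\,B_{\mathbf i,a}.
\]
The {\it Sylvester form} $\det B_{\mathbf i,a}$ has bi-degree $(e_{i_1}+\dots+e_{i_d}-|a|,\,d)$. Let $\Syl_j$ be the $k$-span of the Sylvester forms of bi-degree $(j,d)$.
\end{definition}

Cramer's rule gives $x_1^{a_1}\det B_{\mathbf i,a}\in\cL$. Since $\cJ$ is a prime ideal that contains $\cL$ and does not contain $x_1$, every Sylvester form belongs to $\cJ$.

\begin{theorem}\label{main}
Assume Hypotheses~{\rm\ref{hyp}}. If $j\ge\sigma_{d-1}$ and $t\ge d$, then
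\[
\cJ_{(j,t)}=\cL_{(j,t)}+[T]_{t-d}\cdot\Syl_j .
\]
In particular, $\cJ_{(j,t)}=\cL_{(j,t)}$ whenever $j>\sigma_d$ and $t\ge d$.
\end{theorem}

\begin{theorem}\label{linear}
Assume Hypotheses~{\rm\ref{hyp}}. Suppose that $g_1,\dots,g_n$ minimally generate $I$ and that $\varphi$ is a presentation matrix with linear entries. Let $B$ be the $d\times r$ matrix over $T$ with $[\ell_1,\dots,\ell_r]=[x_1,\dots,x_d]B$.
\begin{enumerate}[\rm(a)]
\item The ideals $\cJ$ and $\cL+I_d(B)S$ agree in every bi-degree $(j,t)$ with $t\ge d$, and
\[
\cJ=\big(\cL+I_d(B)S\big):\n^{d-2}.
\]
\item One has $I_d(B)=I(X)\cap\n^d$ and $I(X)=I_d(B):\n^{d-2}$. The equality $I(X)=I_d(B)$ holds if and only if $n=(d-1)\delta+1$.
\item The ideal $I_d(B)$ has a $d$-linear resolution over $T$. Its $i$-th Betti number is
\[
\sum_{h=0}^i(-1)^h\binom n{i-h}\left[\binom{n+d+h-1}{d+h}-\binom{(d+h)\delta+d-1}{d-1}\right].
\]
\item The $R$-module $\Sym_t(I)$ has a linear resolution for every $t\ge d$.
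\end{enumerate}
\end{theorem}

Higher linear syzygies give equations of lower degree.

\begin{data}\label{data-s}
Adopt Data~\ref{data}, with $k$ of characteristic zero and $I$ an $\m$-primary ideal. Let $s\ge1$. Suppose that the $g_i$ and $\varphi$ start a minimal free resolution
\[
\cdots\to F_s\to\dots\to F_1\xrightarrow{\varphi}F_0\to I
\]
in which $F_i=R(-\delta-i)\otimes_kV_i$, for vector spaces $V_0,\dots,V_s$. Identify $V_0$ with $[T]_1$. For $i\le s$, write the differential on $F_i$ as $\sum_hx_h\partial_h$, with $\partial_h:V_i\to V_{i-1}$. For $z\in V_i$ define
\[
\omega(z)=\sum_{h_1<\dots<h_i}\partial_{h_1}\cdots\partial_{h_i}(z)\;\xi_{h_1}\cdots\xi_{h_i}
\]
in the exterior algebra over $T$ on $\xi_1,\dots,\xi_d$. Consider all products $\omega(z_1)\cdots\omega(z_t)$ with $z_l\in V_{i_l}$, $0\le i_l\le s$, and $\sum i_l=d$. Let $\mathfrak D\subset T$ be the ideal spanned by the coefficients of $\xi_1\cdots\xi_d$ in these products.
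\end{data}

\begin{theorem}\label{steps}
Adopt Data~{\rm\ref{data-s}}. The ideals $\cJ$ and $\cL+\mathfrak DS$ agree in every bi-degree $(j,t)$ with $t\ge d/s$. For these $t$, one has $[I(X)]_t=[\mathfrak D]_t$, and $\m$ annihilates the torsion of $\Sym_t(I)$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item If $s=1$, then $\mathfrak D=I_d(B)$. An element $z\in V_2$ gives an alternating $d\times d$ matrix $\omega(z)$ of linear forms, and if $d$ is even, then its Pfaffian is in $\mathfrak D$. If $2s\ge d$, then Theorem~\ref{steps} says that $\cJ=\cL+\mathfrak DS$.
\item Let $d=3$ and let $I$ be Gorenstein in Theorem~\ref{linear}. Then $n=2\delta+1$, so $I(X)=I_3(B)$ and this ideal has a linear resolution. This recovers a case of \cite{KPU-ann,KPU-BA} without using Pfaffians. For $n=9$ the formula in (c) gives $74,324,642,\dots$, in agreement with \cite[Example~4.3]{KPU-ann}. For $d>3$ the ideals of \cite{KPU-BA} are not $\m$-primary, and our theorems do not include them.
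\end{enumerate}
\end{remarks}

\section{Conventions, notation, and preliminary results.}\label{prelim}

\begin{chunk}
Tensor products are taken over $R$ unless they are marked. If $M$ is graded, then $[M]_\nu$ is its component of degree $\nu$, $\topdeg M=\sup\{\nu\mid[M]_\nu\ne0\}$, and $b_0(M)$ is the largest degree of a minimal generator. Both numbers are $-\infty$ for $M=0$. Complexes are indexed homologically. We say ``position'' for the homological index and ``degree'' for the internal one. The cone of $\eta:\YY'\to\YY$ has $\YY_i\oplus\YY'_{i-1}$ in position $i$, and its differential is $(y,y')\mapsto(\partial y+\eta y',-\partial y')$.
\end{chunk}

\begin{chunk}\label{transgression}
Let $H=\HH^d_\m(R)$. It has a $k$-basis consisting of the inverse monomials $x^{-a}$, where $a$ is a $d$-tuple of positive integers, and $x^{-a}$ has degree $-|a|$. Let $\check C$ be the \v Cech complex on $x_1,\dots,x_d$, in positions $0,\dots,-d$, and let $\YY$ be a bounded complex of finitely generated graded free $R$-modules. The only homology of $\check C$ is $H$, so $\HH_i(\check C\otimes\YY)=\HH_{d+i}(H\otimes\YY)$. The projection $\check C\to R$ therefore induces a homogeneous map
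\[
\tau_i^{\YY}:\HH_{d+i}(H\otimes\YY)\longrightarrow\HH_i(\YY),
\]
called the {\it transgression}. It is natural in $\YY$, it commutes with shifts up to sign, and its image lies in $\HH^0_\m(\HH_i(\YY))$.
\end{chunk}

The next lemma is standard; see \cite[Lemma~1.6]{GLP} and \cite[Sect.~3]{KPU-DB}.

\begin{lemma}\label{onto}
If $\HH_h(\YY)$ has finite length for $i\le h\le d+i-1$, then $\tau_i^\YY$ is surjective and
\[
\topdeg\HH_i(\YY)\le b_0(\YY_{d+i})-d.
\]
\end{lemma}

\begin{proof}
Use the spectral sequence $\HH^p_\m(\HH_h(\YY))\Rightarrow\HH_{h-p}(\check C\otimes\YY)$. The map $\tau_i^\YY$ is an edge map, and its image consists of the permanent cycles in $\HH^0_\m(\HH_i(\YY))=\HH_i(\YY)$. The differentials that leave this term end in subquotients of $\HH^p_\m(\HH_{i+p-1}(\YY))$ with $p\ge2$. These modules vanish by hypothesis if $p\le d$, and they always vanish if $p>d$. The inequality follows because $\topdeg H=-d$.
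\end{proof}

We also need a version of the classical computation that identifies Sylvester forms with transgressions; compare \cite{J}.

\begin{lemma}\label{formula}
Let $a$ be a $d$-tuple of positive integers. Suppose that the differential of $\YY$ is $\sum_hx_h^{a_h}\partial_h$, where the $\partial_h$ are $R$-linear, lower the position by one, anticommute, and have square zero. If $v\in\YY_d$, then $x^{-a}\otimes v$ is a cycle of $H\otimes\YY$, and $\tau_0^\YY$ sends its class to a non-zero scalar times the class of $\partial_1\cdots\partial_d(v)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the exterior algebra over $R$ on $\xi_1,\dots,\xi_d$, with $\deg\xi_h=-a_h$. Place $\Lambda^i$ in position $d-i$, and take left multiplication by $\sum x_h^{a_h}\xi_h$ as the differential. This is the Koszul resolution of $R/(x_1^{a_1},\dots,x_d^{a_d})$. The module $\HH_d(H\otimes\Lambda)$ is generated by $x^{-a}\otimes1$, and $\HH_0(\Lambda)$ is generated by $\xi_1\cdots\xi_d$. The map $\tau^\Lambda_0$ is homogeneous, and it is surjective by Lemma~\ref{onto}. So it sends the first generator to a non-zero scalar multiple of the second. Now let $\xi_h$ act on $\YY$ as $\partial_h$, and apply naturality to the map of complexes $\Lambda\to\YY$ given by $\xi\mapsto\xi\cdot v$.
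\end{proof}

\section{The complexes $\KK^t$ and $\XX^{t,q}$.}\label{complexes}

In this section and the next, Data~\ref{data} is in force and $I$ is $\m$-primary. Conditions on the characteristic are stated where they are needed.

\begin{chunk}\label{F}
Let $F_0=R(-\delta)^n$, with basis $T_1,\dots,T_n$, and let $F_1=\bigoplus_iR(-\delta-e_i)$, with basis $w_1,\dots,w_r$. Define $\epsilon(T_i)=g_i$ and $\partial(w_i)=\ell_i$. We treat two situations together. In the first, $s=1$. In the second, $s$ and $F_2,\dots,F_s$ are those of Data~\ref{data-s}; in particular, the characteristic is zero. For $0\le s'\le s$ let
\[
\FF^{s'}:\qquad 0\to F_{s'}\xrightarrow{\partial}\cdots\xrightarrow{\partial}F_0\xrightarrow{\epsilon}R\to0,
\]
with $R$ in position zero. At a prime $\p\ne\m$ the map $\epsilon$ is surjective and the Koszul relations generate its kernel. Hence $\FF^{s'}_\p$ is exact except at its left end, and it is homotopy equivalent to a free module in position $s'+1$.
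\end{chunk}

\begin{definition}\label{K}
Let
\[
\KK=\Sym F_0\otimes\textstyle\bigwedge F_1\otimes\Sym F_2\otimes\cdots
\]
be the free strictly graded-commutative $R$-algebra on $F_0,\dots,F_s$, with $F_i$ in position $i$. Its differential is the derivation that is $\partial$ on $F_1,\dots,F_s$ and zero on $F_0$. Let $\KK^t$ be the subcomplex spanned by the products of $t$ generators. If $s=1$, then $\KK$ is the Koszul complex on $\ell_1,\dots,\ell_r$ over $S=\Sym F_0$, and
\[
\KK^t_i=\textstyle\bigwedge^iF_1\otimes\Sym_{t-i}F_0.
\]

Put $E=\coker(F_1\to F_0)$, so that $\HH_0(\KK^t)=\Sym_t(E)$. We also write $\epsilon$ for the algebra maps $\Sym F_0\to R$ and $\Sym E\to R$ that $\epsilon$ induces. Let $\cA_t$ be the kernel of $\epsilon:\Sym_t(E)\to R$. This module has finite length, and
\begin{equation}\label{A}
[\cA_t]_{t\delta+j}=(\cJ/\cL)_{(j,t)}.
\end{equation}
Let $\widehat\KK^t$ be the complex $\KK^t$ augmented by $\epsilon$, with $R$ in position $-1$. Then $\HH_0(\widehat\KK^t)=\cA_t$.
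\end{definition}

\begin{definition}\label{X}
Let $\eta$ be the $R$-linear derivation of $\KK$ with $\eta(T_i)=g_i$ and $\eta(F_i)=0$ for $i\ge1$. It preserves positions and degrees. It commutes with the differential on generators, because $\eta(\ell_i)=0$, and hence it commutes with the differential everywhere. On $\KK_0^t$ one has $\epsilon\eta=t\epsilon$. So $\eta$ extends to a map of complexes $\eta:\widehat\KK^t\to\widehat\KK^{t-1}$ that is multiplication by $t$ in position $-1$. For $0\le q<t$, let $\XX^{t,q}$ be the cone of
\[
\eta^{t-q}:\widehat\KK^t\longrightarrow\widehat\KK^q .
\]
For $q\ge1$ we abbreviate $\XX^{q,q-1}$ to $\XX^q$.
\end{definition}

For $q=t-1$, the following lemma corresponds to the exact sequence of symmetric powers in \cite[Sect.~2]{Y1} and \cite[Sect.~2]{Y2}.

\begin{lemma}\label{local}
Let $0\le q<t$ and assume that $(t-1)!\ne0$ in $k$. If $\p\ne\m$ is a prime of $R$, then $\HH_i(\XX^{t,q})_\p=0$ for all $i\le(q+1)s$.
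\end{lemma}

\begin{proof}
Localize at $\p$. Choose $y\in F_0$ with $\epsilon(y)=1$, so that $F_0=Ry\oplus\ker\epsilon$. Then $\KK$ is the polynomial ring $\WW[y]$, where $\WW=\bigoplus_h\WW^h$ is the free strictly graded-commutative algebra on the complex
\[
\WW^1:\qquad 0\to F_s\to\dots\to F_1\to\ker\epsilon\to0.
\]
The variable $y$ is a cycle and $\eta=\partial/\partial y$.

We claim that $\WW^h$ has homology only in position $hs$. By \ref{F}, the complex $\WW^1$ is the direct sum of a split exact complex and a free module $G$ in position $s$. If $s=1$, then $\WW$ is the tensor product of $\bigwedge G$, with zero differential, and the Koszul complex on the variables of $\Sym(\ker\epsilon)$. Thus the homology of $\WW^h$ is $\bigwedge^hG$, in position $h$. If $s>1$, then the characteristic is zero, so $\WW^h$ is a direct summand of $(\WW^1)^{\otimes h}$. This proves the claim in both cases.

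The kernel of the augmentation $\KK^t\to R$ is $\bigoplus_{h=1}^ty^{t-h}\WW^h$, and its inclusion in $\widehat\KK^t$ is a quasi-isomorphism. The same is true with $q$ in place of $t$. For $1\le h\le q$, the map $\eta^{t-q}$ takes $y^{t-h}\WW^h$ isomorphically onto $y^{q-h}\WW^h$, since $(t-h)!/(q-h)!$ is a unit. It annihilates the summands with $h>q$. The cone therefore has homology only in the positions $hs+1$ with $h\ge q+1$.
\end{proof}

\begin{proposition}\label{reduction}
Let $0\le q<t$. Assume that $(q+1)s\ge d$ and that $(t-1)!\ne0$ in $k$. If $[\cA_q]_\nu=0$, then $[\cA_t]_\nu$ is contained in the image of
\[
\tau_0^{\KK^t}:\HH_d(H\otimes\KK^t)\longrightarrow\Sym_t(E).
\]
\end{proposition}

\begin{proof}
Write $\XX=\XX^{t,q}$. The homology sequence of the cone contains the exact piece
\[
\HH_1(\XX)\longrightarrow\cA_t\longrightarrow\cA_q,
\]
so the first map is surjective in degree $\nu$. The map $\tau_1^\XX$ is surjective by Lemmas~\ref{local} and \ref{onto}. The composition $\HH_1(\XX)\to\cA_t\subseteq\HH_0(\KK^t)$ is induced by the projections $\XX_{i+1}\to\KK^t_i$, which form a map of complexes after a shift. The assertion follows from the naturality of the transgression.
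\end{proof}

\section{The map of complexes $\XX^q\otimes(\FF^{s'})^{\otimes u}\to\MM^q$.}\label{map}

In order to apply Proposition~\ref{reduction} we must bound $\topdeg\cA_q$ when $qs<d$. In this range $\XX^q$ is not exact long enough, away from $\m$, for Lemma~\ref{onto} to apply. We replace it with a longer complex that still detects the homology we need.

\begin{chunk}\label{downgrading}
The Koszul relations vanish in $E$. That is, $\epsilon(f)f'=\epsilon(f')f$ for all $f,f'\in E$. For each $q\ge1$ there is therefore a well-defined {\it downgrading map} \cite{HeSV}
\[
\lambda:\Sym_q(E)\to\Sym_{q-1}(E),\qquad \lambda(f_1\cdots f_q)=\epsilon(f_1)f_2\cdots f_q.
\]
If $f\in E$, $v\in\Sym_{q-1}(E)$, and $w\in\Sym_q(E)$, then
\begin{equation}\label{identities}
\lambda(fv)=\epsilon(f)v\qquad\text{and}\qquad f\lambda(w)=\epsilon(f)w.
\end{equation}
Let $\MM^q$ be the complex
\[
0\to\Sym_q(E)\xrightarrow{\lambda}\Sym_{q-1}(E)\to0,
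\]
in positions $1$ and $0$. Since $\epsilon\lambda=\epsilon$, there are exact sequences
\begin{equation}\label{filtration}
0\to\HH_1(\MM^q)\to\cA_q\xrightarrow{\lambda}\cA_{q-1}
\qquad\text{and}\qquad
\HH_0(\MM^q)\xrightarrow{\epsilon}I^{q-1}/I^q\to0.
\end{equation}
\end{chunk}

\begin{lemma}\label{retract}
Let $q\ge1$, $u\ge0$, and $0\le s'\le s$. If $q\ne0$ in $k$, then there is a homogeneous map of complexes
\[
\XX^q\otimes(\FF^{s'})^{\otimes u}\longrightarrow\MM^q
\]
that is surjective on $\HH_0$ and on $\HH_1$.
\end{lemma}

\begin{proof}
We begin with $u=0$. Let a bar denote the map $\Sym F_0\to\Sym E$. One has $\overline{\eta b}=q\lambda(\bar b)$ for $b\in\KK_0^q$. Define $\pi:\XX^q\to\MM^q$ on
\[
\XX^q_0=\KK_0^{q-1}\oplus R\qquad\text{and}\qquad\XX^q_1=\KK_1^{q-1}\oplus\KK^q_0
\]
by $\pi_0(v,c)=\bar v$ and $\pi_1(y,b)=q\bar b$. The bar annihilates boundaries, so $\pi$ is a map of complexes. For each $v\in\KK_0^{q-1}$, the element $(v,-\epsilon(v)/q)$ is a cycle that maps to $\bar v$. Thus $\HH_0(\pi)$ is surjective. If $\lambda(\bar b)=0$, then $\epsilon(b)=0$ and $\eta b=-\partial y$ for some $y$. So $(y,b)$ is a cycle, and it maps to $q\bar b$. Thus $\HH_1(\pi)$ is surjective.

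Next we define $\rho:\MM^q\otimes\FF^{s'}\to\MM^q$. It is the identity on $\MM^q\otimes R$. It sends $v\otimes f\in\MM_0^q\otimes F_0$ to $\bar fv\in\MM_1^q$. It is zero on all other summands. We check that $\rho$ is a map of complexes. In position one this requires $\lambda(\bar fv)=\epsilon(f)v$, which is the first identity of (\ref{identities}). In position two it requires that $\rho$ annihilate the boundaries of $\MM_1^q\otimes F_0$ and, if $s'\ge1$, those of $\MM_0^q\otimes F_1$. The boundary of $w\otimes f\in\MM_1^q\otimes F_0$ is sent to
\[
\bar f\lambda(w)-\epsilon(f)w,
\]
which is zero by the second identity of (\ref{identities}). The boundary of $v\otimes z\in\MM_0^q\otimes F_1$ is sent to $\overline{\partial z}\,v=0$.

The desired map is $\pi\otimes1$ followed by $u$ applications of $\rho$. Its restriction to the subcomplex $\XX^q\otimes R^{\otimes u}=\XX^q$ is $\pi$. Hence it is surjective on $\HH_0$ and $\HH_1$.
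\end{proof}

\begin{proposition}\label{bound}
Let $q\ge1$ with $q!\ne0$ in $k$, let $\YY=\XX^q\otimes(\FF^{s'})^{\otimes u}$, and let $i$ be $0$ or $1$. If $qs+u(s'+1)\ge d+i-1$, then
\[
\topdeg\HH_i(\MM^q)\le b_0(\YY_{d+i})-d.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{local} and \ref{F}, the module $\HH_h(\YY)$ has finite length for $h\le qs+u(s'+1)$. Lemma~\ref{onto} gives the bound for $\HH_i(\YY)$, and $\HH_i(\MM^q)$ is a quotient of $\HH_i(\YY)$ by Lemma~\ref{retract}.
\end{proof}

\begin{corollary}\label{small}
Assume Hypotheses~{\rm\ref{hyp}}.
\begin{enumerate}[\rm(a)]
\item $[\cA_{d-1}]_\nu=0$ for $\nu\ge d\delta+\sigma_{d-1}$.
\item $[I^t]_\nu=[R]_\nu$ for $t\ge d-1$ and $\nu\ge t\delta+\sigma_{d-1}$.
\end{enumerate}
\end{corollary}

For linearly presented ideals in characteristic zero, part (b) is Yang's theorem \cite{Y1}.

\begin{proof}
Let $1\le q\le d-1$ and $i\in\{0,1\}$. Apply Proposition~\ref{bound} with $s=1$, $s'=0$, and $u=d+i-1-q$. The complex $\XX^q$ ends with $\bigwedge^qF_1$ in position $q+1$, and $\FF^0$ ends with $F_0$ in position $1$. Hence $\YY_{d+i}=\bigwedge^qF_1\otimes F_0^{\otimes u}$, and
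\[
\topdeg\HH_i(\MM^q)\le(q+u)\delta+\sigma_q+q-d<(d+i-1)\delta+\sigma_{d-1}.
\]
Take $i=1$. Since $\cA_0=0$, the first sequence of (\ref{filtration}) gives (a). Take $i=0$. The second sequence of (\ref{filtration}) gives (b) for $t=d-1$. If $t\ge d$ and $\nu\ge t\delta+\sigma_{d-1}$, then this case and induction on $t$ yield
\[
[R]_\nu=[I]_\nu=\sum_lg_l[R]_{\nu-\delta}\subseteq I\cdot I^{t-1}.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem~{\rm\ref{main}}]
We have seen that the right side is contained in the left side. Fix $j\ge\sigma_{d-1}$ and take $s=1$.

First let $t=d$, and put $\nu=d\delta+j$. By Corollary~\ref{small}(a) and Proposition~\ref{reduction}, with $q=d-1$, every element of $[\cA_d]_\nu$ is the transgression of a cycle in
\[
[H\otimes\KK^d_d]_\nu=[H\otimes\textstyle\bigwedge^dF_1]_\nu .
\]
This vector space has as a basis the elements $x^{-a}\otimes w_{i_1}\cdots w_{i_d}$ with $i_1<\dots<i_d$ and $e_{i_1}+\dots+e_{i_d}-|a|=j$. For such an element,
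\[
|a|\le(\sigma_{d-1}+d-1)+e_{i_d}-j\le e_{i_d}+d-1.
\]
Thus (\ref{admissible}) holds and $B_{\mathbf i,a}$ is defined. Consider the subcomplex of $\KK^d$ that comes from the Koszul complex on $\ell_{i_1},\dots,\ell_{i_d}$. Its differential is $\sum_hx_h^{a_h}\partial_h$, where $\partial_h$ is contraction with row $h$ of $B_{\mathbf i,a}$. By Lemma~\ref{formula}, the basis element is a cycle, and its transgression is a scalar multiple of the class of
\[
\partial_1\cdots\partial_d(w_{i_1}\cdots w_{i_d})=\pm\det B_{\mathbf i,a}.
\]
In view of (\ref{A}), this proves that $\cJ_{(j,d)}=\cL_{(j,d)}+\Syl_j$.

It remains to prove that the graded $T$-module $\cJ_{(j,*)}$ has no minimal generator of degree $t\ge d+1$. This module is the kernel of the surjection from $[R]_j\otimes_kT$ onto $M=\bigoplus_t[I^t]_{t\delta+j}$. So it is enough to show that $[\Tor_1^T(M,k)]_t=0$. This vector space is the homology of
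\[
\textstyle\bigwedge^2k^n\otimes_k[M]_{t-2}\longrightarrow k^n\otimes_k[M]_{t-1}\longrightarrow[M]_t .
\]
Since $t-2\ge d-1$, Corollary~\ref{small}(b) identifies it with the component of degree $t\delta+j$ of the first Koszul homology of $g_1,\dots,g_n$ over $R$. All of the Koszul homology has finite length. By Lemma~\ref{onto}, the first homology vanishes in degrees greater than $(d+1)\delta-d$, and in particular in degree $t\delta+j$.

The last assertion holds because $\Syl_j=0$ for $j>\sigma_d$.
\end{proof}

\begin{remark}
In characteristic zero the same results say something in every degree $j$. If $t\ge d+\sigma_{d-1}/\delta$, then $\cA_t$ lives in degrees at least $d\delta+\sigma_{d-1}$. So Corollary~\ref{small}(a) and Proposition~\ref{reduction} show that all of $\cA_t$ is the image of $\tau_0^{\KK^t}$. For $j<\sigma_{d-1}$, however, the basis elements used above need not be cycles, and their transgressions no longer give a list of determinants.
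\end{remark}

\section{The maximal minors of the Jacobian dual.}\label{minors}

\begin{proof}[The proof of Theorem~{\rm\ref{linear}}]
Every $\sigma_q$ is zero, and (\ref{admissible}) forces $a=(1,\dots,1)$. So the Sylvester forms are the maximal minors of $B$.

(a) The first assertion is Theorem~\ref{main}. Since $\varphi$ presents $I$, the ideals $\cJ$ and $\cL$ agree in the bi-degrees with $t\le1$. Multiplication by $\n^{d-2}$ takes the other components of $\cJ$ into the range $t\ge d$. Hence $\n^{d-2}\cJ\subseteq\cL+I_d(B)S$. The colon is no larger than $\cJ$ because $\cJ$ is prime and does not contain $\n$.

(b) The two formulas are the case $j=0$ of (a). The first one shows that $I(X)=I_d(B)$ if and only if $[I(X)]_{d-1}=0$. By Corollary~\ref{small}(b), the map $[T]_t\to[R]_{t\delta}$ is surjective for $t\ge d-1$. Therefore
\begin{equation}\label{hilbert}
\dim_k[I(X)]_t=\binom{n+t-1}t-\binom{t\delta+d-1}{d-1}\qquad\text{for }t\ge d-1.
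\end{equation}
For $t=d-1$ this number is zero exactly when $n+d-2=(d-1)\delta+d-1$.

(c) Let $\overline T=T/I_d(B)$ and $R^{(\delta)}=\bigoplus_t[R]_{t\delta}$. The map $\overline T\to R^{(\delta)}$ is injective in degrees at least $d$ and surjective in degrees at least $d-1$. The Veronese ring $R^{(\delta)}$ is a finitely generated Cohen--Macaulay $T$-module of dimension $d\ge2$, and $\HH^d_\n(R^{(\delta)})$ lives in negative degrees. It follows that
\[
\topdeg\HH^0_\n(\overline T)\le d-1,\qquad\topdeg\HH^1_\n(\overline T)\le d-2,\qquad\topdeg\HH^d_\n(\overline T)\le-1,
\]
and that the other local cohomology modules of $\overline T$ vanish. Thus $\reg\overline T\le d-1$. Since $I_d(B)$ is generated in degree $d$, its resolution is linear. Consequently the Koszul strand
\[
\textstyle0\to\bigwedge^ik^n\otimes_k[I(X)]_d\to\bigwedge^{i-1}k^n\otimes_k[I(X)]_{d+1}\to\dots\to[I(X)]_{d+i}\to0
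\]
has homology only at its left end, and that homology is $\Tor_i^T(I_d(B),k)$. Take the Euler characteristic and use (\ref{hilbert}).

(d) For $t\ge d$ there is an exact sequence $0\to\cA_t\to\Sym_t(I)\to\m^{t\delta}\to0$, and $\cA_t$ is concentrated in degree $t\delta$ by Theorem~\ref{main}. Hence $\reg\Sym_t(I)\le t\delta$.
\end{proof}

\begin{proof}[The proof of Theorem~{\rm\ref{steps}}]
We use the second situation of \ref{F}. Here $E=I$, and $\KK^t_i$ is generated in degree $t\delta+i$.

We first compute the image of $\tau_0^{\KK^t}$, for arbitrary $t$. The module $H\otimes\KK_d^t$ vanishes in degrees greater than $t\delta$, and $\Sym_t(I)$ vanishes in degrees less than $t\delta$. So the image is concentrated in degree $t\delta$. The component $[H\otimes\KK_d^t]_{t\delta}$ is spanned by the elements
\[
x^{-(1,\dots,1)}\otimes z_1\cdots z_t,\qquad z_l\in V_{i_l},\quad\textstyle\sum i_l=d.
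\]
Extend each $\partial_h$ to an odd derivation of $\KK$ that vanishes on $F_0$. These derivations anticommute and have square zero, because they do so on generators, and the differential of $\KK$ is $\sum x_h\partial_h$. By Lemma~\ref{formula}, the image of $\tau_0^{\KK^t}$ is spanned by the forms $\partial_1\cdots\partial_d(z_1\cdots z_t)\in[T]_t$. Expand such a form by the Leibniz rule. A term is zero unless exactly $i_l$ of the operators fall on $z_l$, for each $l$. Up to one overall sign, the remaining terms carry the signs of the corresponding shuffles. The result is therefore $\pm$ the coefficient of $\xi_1\cdots\xi_d$ in $\omega(z_1)\cdots\omega(z_t)$. Thus the image of $\tau_0^{\KK^t}$ is $[\mathfrak D]_t$. In particular $\m[\mathfrak D]_t=0$ in $\Sym_t(I)$, and $\mathfrak D\subseteq I(X)$.

Let $c=\lceil d/s\rceil$. It remains to prove that this image is all of $\cA_t$ for $t\ge c$. The module $\cA_t$ lives in degrees at least $c\delta$. By Proposition~\ref{reduction}, with $q=c-1$, it suffices to show that $\topdeg\cA_{c-1}<c\delta$. Since $\cA_0=\cA_1=0$, this follows from (\ref{filtration}) once we know that
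\[
\topdeg\HH_1(\MM^q)<c\delta\qquad\text{for }2\le q\le c-1.
\]
Apply Proposition~\ref{bound} with $i=1$, $s'=s$, and $u=c-q\ge1$. Its hypothesis holds because $qs+u(s+1)\ge cs\ge d$. For every $h$,
\[
b_0(\XX^q_h)\le q\delta+h-1\qquad\text{and}\qquad b_0(\FF^s_h)\le\delta+h-1.
\]
Hence $b_0(\YY_{d+1})-d\le c\delta+(d+1)-(1+u)-d=c\delta-u<c\delta$.
\end{proof}

\section{The hypotheses of the main results.}\label{examples}

\begin{example}
{\it The bounds in Theorem~{\rm\ref{main}} are sharp.} Let $e\ge1$ and $I=(x_1^e,\dots,x_d^e)^2$. A minimal presentation matrix has at least $d$ columns, all of degree $e$. So $\sigma_{d-1}=(d-1)(e-1)$ and $\sigma_d=d(e-1)$. The variety $X$ is the quadratic Veronese variety, and hence $[I(X)]_t\ne0$ for $t\ge2$. The ring $R$ is free over $k[x_1^e,\dots,x_d^e]$, with basis elements of each degree from $0$ to $d(e-1)$, and the formation of $\cJ/\cL$ commutes with this extension. Therefore
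\[
(\cJ/\cL)_{(j,t)}\ne0\qquad\text{for }0\le j\le\sigma_d\text{ and }t\ge2.
\]
On the other hand, every Sylvester form of Definition~\ref{syl} has bi-degree $(j,d)$ with $j\ge\sigma_{d-1}$. So the conclusion of the theorem fails for $j=\sigma_{d-1}-1$ when $e\ge2$, and it fails for $t=d-1$ when $d\ge3$. The number $\sigma_d$ cannot be lowered either.
\end{example}

\begin{example}
{\it Theorem~{\rm\ref{linear}} fails if base points are allowed.} Let $d=4$, and let $I=(x_ix_j\mid i<j)$ be the ideal of the four coordinate points of $\mathbb P^3$. Let $T_{ij}=T_{ji}$ correspond to $x_ix_j$. The ideal $I$ is linearly presented, and $\cL$ is generated by the forms $x_hT_{ij}-x_jT_{ih}$ with $h,i,j$ distinct. Let $\p\subset T$ be generated by the variables other than $T_{12}$. The first two rows of $B$ have entries in $\p$, so $I_4(B)\subseteq\p^2$. But $T_{12}^{t-2}(T_{12}T_{34}-T_{13}T_{24})$ is in $I(X)$ and not in $\p^2$. Thus $I_4(B)$ and $I(X)$ differ in every degree $t\ge2$.
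\end{example}

\begin{proposition}\label{char2}
Let $k$ have characteristic two and let $d=3$. The ideal
\[
I=(x_i^2x_j\mid i\ne j)+(x_1^3+x_2^3,\ x_2^3+x_3^3)
\]
is $\m$-primary and linearly presented, but $[I_3(B)]_3\ne[I(X)]_3$.
\end{proposition}

\begin{proof}
Throughout the proof, $\{h,i,j\}=\{1,2,3\}$. The ring $R/I$ has Hilbert function $1,3,6,2,0$. Its component of degree three has the basis $x_1^3$, $x_1x_2x_3$. The product of $x_i$ with a quadric has, in this basis, the coefficients of $x_i^2$ and $x_jx_h$ in the quadric as its coordinates. So the socle of $R/I$ is concentrated in degree three. Since
\[
(1+3z+6z^2+2z^3)(1-z)^3=1-8z^3+9z^4-2z^6,
\]
the minimal resolution of $I$ is $0\to R(-6)^2\to R(-4)^9\to R(-3)^8$.

Let the linear forms $T_{ij}$ and $U_i$ of $T$ correspond to $x_i^2x_j$ and $x_j^3+x_h^3$. The only linear relation among them is $U_1+U_2+U_3=0$. The nine forms
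\[
\alpha_i=x_hT_{jh}+x_jT_{hj},\qquad
\beta_i=x_hT_{ij}+x_jT_{ih},\qquad
\gamma_i=x_iU_i+x_jT_{ji}+x_hT_{hi}
\]
belong to $\cL$. Grade $R$, and hence $S$, by exponent vectors modulo $3$. Let $v_i$ be the degree of $x_i$ and let $v=v_1+v_2+v_3$. The forms $\alpha_i,\beta_i,\gamma_i$ have degrees $v_i+2v$, $v_i+v$, $v_i$. These nine degrees are distinct, so the nine forms are independent, and we use them as the columns of $B$.

A maximal minor of $B$ has degree $2v$ if and only if the degrees of its three columns add to zero. This requires the three subscripts to be all equal or all distinct. Put $P_i=T_{ji}T_{hi}$. Up to a permutation of the subscripts, the minors of degree $2v$ are
\begin{align*}
[\alpha_1\beta_1\gamma_1]&=U_1P_2+U_1P_3,\\
[\gamma_1\beta_2\beta_3]&=U_1P_1+T_{23}T_{31}^2+T_{32}T_{21}^2,\\
[\alpha_1\gamma_2\gamma_3]&=U_3P_2+U_2P_3+T_{12}T_{23}^2+T_{13}T_{32}^2,\quad\text{and}\\
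[\beta_1\alpha_2\alpha_3]&=T_{31}T_{12}^2+T_{21}T_{13}^2.
\end{align*}
There is a linear functional $\theta$ on $[T]_3$ that vanishes on the cubics in the $T_{ij}$ alone and satisfies $\theta(U_iP_i)=0$ and $\theta(U_iP_j)=1$. Indeed, these values are compatible with $U_1+U_2+U_3=0$, because $1+1=0$. The functional $\theta$ vanishes on every minor of degree $2v$. The cubic $U_1(P_1+P_2)$ has degree $2v$, and $\theta$ takes the value $1$ on it. So it is not in $I_3(B)$. It is in $I(X)$, because each $P_i$ maps to $x_1^2x_2^2x_3^2$.
\end{proof}

Thus, for $d=3$, Theorem~\ref{linear} holds exactly when the characteristic is not two. We do not know whether Hypothesis~\ref{hyp}(b) is optimal for $d>3$.

\section{Application to ideals of dimension one.}\label{dimone}

Base points destroy the formula for the equations, but degree bounds remain. The reason is that Data~\ref{data} is preserved by a general hyperplane section, although the property of being a presentation matrix is not. No condition is imposed on the local structure of $I$ at its base points.

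\begin{theorem}\label{one}
Adopt Data~{\rm\ref{data}}, with $d\ge3$, $\dim R/I\le1$, and $\varphi$ a presentation matrix of $I$. Assume that the characteristic of $k$ is zero or at least $d-1$, and let $t\ge d-1$.
\begin{enumerate}[\rm(a)]
\item The torsion of $\Sym_t(I)$ is generated in degrees at most $t\delta+\sigma_{d-1}$.
\item $\reg I^t\le t\delta+\sigma_{d-1}$.
\end{enumerate}
In particular, if $I$ is linearly presented, then $I^t$ has a linear resolution, and $\cJ$ agrees with $\cL+I(X)S$ in the bi-degrees $(*,t)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is infinite. Choose a linear form $x$ such that $I+(x)$ is $\m$-primary. Let $R'=R/(x)$ and $I'=IR'$. The images of the $g_i$ and of $\varphi$ satisfy Hypotheses~\ref{hyp} over the polynomial ring $R'$ in $d-1$ variables, with the same integers $e_i$. The cokernel of the image of $\varphi$ is $I/xI$. Let $\cA'_t$ be the kernel of $\Sym_t(I/xI)\to(I')^t$. It has finite length. Theorem~\ref{main} and Corollary~\ref{small}(b), applied over $R'$, give
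\begin{equation}\label{section}
\topdeg\cA'_t\le t\delta+\sigma_{d-1}\qquad\text{and}\qquad\reg(I')^t\le t\delta+\sigma_{d-2}.
\end{equation}

Let $\cA_t$ be the torsion of $\Sym_t(I)$. Since $x$ is regular on $I^t$, the sequence
\[
0\to\cA_t/x\cA_t\to\Sym_t(I/xI)\to I^t/xI^t\to0
\]
is exact. The map $\Sym_t(I/xI)\to(I')^t$ factors through $I^t/xI^t$. Hence $\cA_t/x\cA_t$ is a submodule of $\cA_t'$, and (a) follows from (\ref{section}) and Nakayama's lemma. Furthermore, the kernel of the surjection $I^t/xI^t\to(I')^t$ is a quotient of $\cA'_t$. So (\ref{section}) gives $\reg_{R'}(I^t/xI^t)\le t\delta+\sigma_{d-1}$. The left side is equal to $\reg_RI^t$, which proves (b).
\end{proof}

\begin{remark}
Theorem~\ref{one} extends the theorem of Yang \cite{Y1} from dimension zero to dimension one. In dimension one, powers with linear resolution were obtained in \cite[Thm.~1.3]{EHU} from $\lceil(d-1)/2\rceil$ linear steps, and that result provides one of the classes of ideals whose residual intersections are studied in \cite{EHU2}. We now see that one linear step is enough for all large powers to have linear resolutions. There is no extension to dimension two. For each $t\ge2$, Conca has given a two-dimensional ideal in four variables that has a linear resolution and whose $t$-th power is not linearly presented; see \cite[Example~7.10]{EHU}.
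\end{remark}

\end{document}
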